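\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Ox}{\mathcal{O}^{\times}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Sel}{\mathrm{Sel}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{remark}{Remark}

\title{\sffamily\bfseries The splitting of the Hilbert exact sequence for abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite abelian group. We give a necessary and sufficient condition, valid for $100\%$ of $A$-extensions $K/\Q$ ordered by conductor, for the Galois group over $\Q$ of the Hilbert class field of $K$ to be a split extension of $A$ by the class group. We compute the density of split fields for every $A$. It is $1$ for cyclic groups, an explicit rational number for the groups $\Z/2\Z \times \Z/2n\Z$, and $0$ otherwise. The density also exists when the fields are ordered by discriminant, and it is then $13/23$ for biquadratic fields.
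\end{abstract}

\section{Introduction}
Let $K$ be a Galois number field with Hilbert class field $K^1$. Class field theory gives the \emph{Hilbert exact sequence}
\begin{equation}
\label{eHES}
1 \rightarrow \Cl_K \rightarrow \Gal(K^1/\Q) \rightarrow \Gal(K/\Q) \rightarrow 1,
\end{equation}
and we call $K$ \emph{split} if this sequence splits. The problem of deciding which fields are split goes back to Herz \cite{Herz}, who believed that all of them are. Wyman \cite{Wyman} showed that this is false. He also proved that $K$ is split if the least common multiple of its ramification indices is $[K : \Q]$, which covers all cyclic fields. Gold \cite{Gold} gave an elementary proof of this criterion. Cornell--Rosen \cite{CR} found a necessary condition: a split abelian field of odd degree satisfies the Hasse norm principle. See also \cite{Bond, Yu}. More recently, Duan--Emmrich--Ma--Wang \cite{DEMW} gave an effective test for the failure of \eqref{eHES} to split over some cyclic subgroup.

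For non-cyclic groups these results leave most fields undecided. The purpose of this paper is to solve the problem for almost all abelian fields with any given Galois group.

We call a biquadratic field \emph{odd} if the number of places of $\Q$ at which $-1$ is not a local norm from it is odd. For an abelian field $K$, let $K^{(p)}$ be its largest subfield of $p$-power degree. We call $K$ \emph{admissible} if, for every prime $p$, either some prime is totally ramified in $K^{(p)}$ or $K^{(p)}$ is an odd biquadratic field. Write $\mathfrak{f}(K)$ for the conductor and $\Delta(K)$ for the absolute value of the discriminant.

\begin{theorem}
\label{tCriterion}
Every admissible abelian field is split. Conversely, for every non-trivial finite abelian group $A$ we have
\[
\lim_{X \rightarrow \infty} \frac{\#\{K : \Gal(K/\Q) \cong A,\ \mathfrak{f}(K) \leq X,\ K \textup{ is split but not admissible}\}}{\#\{K : \Gal(K/\Q) \cong A,\ \mathfrak{f}(K) \leq X\}} = 0.
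\]
\end{theorem}

This determines how often the sequence splits.

\begin{theorem}
\label{tConductor}
Let $A$ be a non-trivial finite abelian group. Then the limit
\begin{equation}
\label{eLimit}
\lim_{X \rightarrow \infty} \frac{\#\{K : \Gal(K/\Q) \cong A,\ \mathfrak{f}(K) \leq X,\ K \textup{ is split}\}}{\#\{K : \Gal(K/\Q) \cong A,\ \mathfrak{f}(K) \leq X\}}
\end{equation}
exists and equals
\[
\begin{cases}
1 & \text{if } A \text{ is cyclic}, \\
8/13 & \text{if } A \cong \Z/2\Z \times \Z/2m\Z \text{ with } m \text{ odd}, \\
2/(4a + 9) & \text{if } A \cong \Z/2\Z \times \Z/2^a m\Z \text{ with } m \text{ odd and } a \geq 2, \\
0 & \text{otherwise}.
\end{cases}
\]
\end{theorem}

\begin{theorem}
\label{tDiscriminant}
Let $A$ be a non-trivial finite abelian group, and let $\ell$ be the least prime dividing $\# A$. Then the limit \eqref{eLimit} also exists with $\Delta(K)$ in place of $\mathfrak{f}(K)$. It equals $1$ if and only if $A$ is cyclic. It equals $0$ if the Sylow $\ell$-subgroup of $A$ is neither cyclic nor of the form $\Z/2\Z \times \Z/2^a\Z$. For $A = (\Z/2\Z)^2$ it equals $13/23$.
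\end{theorem}

To our knowledge, these are the first density results for \eqref{eHES} with a non-cyclic abelian group. The criterion of Wyman accounts for only $3/13$ of biquadratic fields ordered by conductor, and the odd fields supply a further $5/13$.

Neither of the earlier obstructions detects the non-splitting that we find. Ordered by conductor, $100\%$ of $A$-extensions satisfy the Hasse norm principle \cite[Theorem 1.9]{FLN}. Furthermore, for $100\%$ of them every cyclic subgroup of $A$ is an inertia group (see Lemma \ref{lAnatomy}), so that \eqref{eHES} splits over every cyclic subgroup. It is asked in \cite[Subsection 3.1]{DEMW} whether a Hilbert exact sequence can be non-split and yet split over all cyclic subgroups. By Theorem \ref{tConductor}, this happens with positive density for every non-cyclic $A$, and with density $1$ unless $A \cong \Z/2\Z \times \Z/2n\Z$.

\begin{remark}
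The exceptional set in Theorem \ref{tCriterion} cannot be removed. For example, $\Q(\sqrt{-3}, \sqrt{5})$ is not admissible, but it is split because its class number is $1$. In general, splitting is governed by the third cohomology group of the units. We show that, for almost all fields, the classes which could produce an unexpected splitting are obstructed at the ramified primes.
\end{remark}

\subsection*{Notation}
An $A$-extension is a continuous surjection $\varphi: \hat{\Z}^\times \rightarrow A$, and $K$ denotes the corresponding field. Each field arises $\#\mathrm{Aut}(A)$ times, so we may count maps instead of fields. For a prime $v$, let $\varphi_v$ be the restriction of $\varphi$ to $\Z_v^\times$. Its image is the inertia group $I_v$. The decomposition group $D_v$ is generated by $I_v$ and
\[
f_v := \sum_{q \neq v} \varphi_q(v).
\]
We extend $\varphi_v$ to $\Q_v^\times$ by $\varphi_v(v) = -f_v$. Up to sign, this is the local Artin map. We view the Sylow subgroup $A_p$ also as the quotient $\Gal(K^{(p)}/\Q)$.

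A prime $w$ of $K$ is identified with its normalised valuation, and $I_w$ is its inertia group. We write $\Ox$ for the units of $K$, $C_K$ for its id\`ele class group, and $U$ for the group of id\`eles that are units at all finite places. Galois groups are written multiplicatively when they act on modules. For a finite abelian group $B$ we identify $\HH^2(B, \Z)$ with $\mathrm{Hom}(B, \Q/\Z)$. The letter $\delta$ denotes a positive constant that may change from line to line.

\section{Ingredients}
We begin with the algebraic criteria. The first one is essentially in \cite{Wyman, Gold}.

\begin{lemma}
\label{lSylow}
An abelian field $K$ is split if and only if every $K^{(p)}$ is split. The sequence \eqref{eHES} splits over every inertia group.
\end{lemma}

\begin{proof}
As $[K : K^{(p)}]$ is prime to $p$, the norm and inflation give isomorphisms
\[
\HH^2(A, \Cl_K \otimes \Z_p) \rightarrow \HH^2(A, \Cl_{K^{(p)}} \otimes \Z_p) \leftarrow \HH^2(A_p, \Cl_{K^{(p)}} \otimes \Z_p).
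\]
They match the $p$-parts of the two extension classes, because restriction of automorphisms maps one sequence to the other. For the last claim, note that an inertia group of $K^1/\Q$ maps isomorphically onto the corresponding inertia group of $K/\Q$.
\end{proof}

Let $B \subseteq \Gal(K/\Q)$. By the Shafarevich--Weil theorem \cite[Chapter XV]{AT}, the class of \eqref{eHES} in $\HH^2(B, \Cl_K)$ is the image of the fundamental class, which generates $\HH^2(B, C_K) \cong \Z/\#B\Z$. Call $x \in \HH^2(B, U/\Ox)$ \emph{fundamental} if its image generates $\HH^2(B, C_K)$. Since $U/\Ox$ is the kernel of $C_K \rightarrow \Cl_K$, the sequence splits over $B$ if and only if a fundamental $x$ exists.

If $y \in \HH^2(B, K^\times/\Ox)$ and the prime $w$ is fixed by $B$, then $w(y) \in \HH^2(B, \Z)$ is a character of $B$. We call $w$ \emph{critical} for $y$ if $w$ is fixed by $B$ and $\ker w(y) = I_w \cap B$.

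\begin{lemma}
\label{lCritical}
Let $B$ be a non-cyclic $p$-subgroup of $\Gal(K/\Q)$ that lies in no inertia group. Suppose that $x \in \HH^2(B, U/\Ox)$ and $y \in \HH^2(B, K^\times/\Ox)$ have the same image in $\HH^3(B, \Ox)$. Then $w(y)$ vanishes on $I_w \cap B$ whenever $B$ fixes $w$. If $x$ is fundamental, then $y$ has a critical prime. If $p = 2$, then $x$ is fundamental if and only if the number of critical primes is odd.
\end{lemma}

\begin{proof}
Lift $x$ and $y$ to cochains with values in $U$ and $K^\times$ that have the same coboundary. Their quotient is an id\`elic cocycle $c$ with the same image as $x$ in $\HH^2(B, C_K)$. Hence $x$ is fundamental exactly when the sum of the local invariants of $c$ has order $\# B$. A local invariant can have this order only at a finite prime $w$ fixed by $B$.

For such a prime put $I = I_w \cap B$. The local fundamental class defines the relative Weil group, whose quotient by the units of $K_w$ is the fibre product $B \times_{B/I} \Z$. Therefore the valuation maps the cyclic group $\HH^2(B, K_w^\times)$ onto $\mathrm{Hom}(B/I, \Q/\Z)$, which is non-trivial. It sends $c_w$ to $-w(y)$. So $c_w$ is a generator if and only if $w$ is critical, and the lemma follows.
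\end{proof}

For $B \cong (\Z/p\Z)^2$, let $x_1, x_2$ be a basis of $\HH^1(B, \F_p)$. The group $\HH^3(B, \Z)$ has order $p$ and is generated by the Bockstein $\omega$ of $x_1 \cup x_2$.

\begin{lemma}
\label{lLift}
Suppose that $B \cong (\Z/p\Z)^2$ lies in no inertia group, and let $\eta \in (\Ox)^B$. Then $\omega \cup \eta \in \HH^3(B, \Ox)$ is the image of some $x \in \HH^2(B, U/\Ox)$. If $p$ is odd, we can arrange that $px = 0$.
\end{lemma}

\begin{proof}
Let $P$ be the direct sum of the modules $\Z[B/I]$, over all cyclic $I \subseteq B$. Embed $\Z$ in $P$ by sending $1$ to the sum of the standard basis elements. Let $u$ be a place of $K^B$ with inertia group $I \subseteq B$, where for infinite $u$ we mean the decomposition group. Units are norms of units in unramified extensions, so $\eta$ is the norm under $B/I$ of an $I$-invariant element of the component of $U$ above $u$. Hence the map $\Z \rightarrow U$, $1 \mapsto \eta$, extends to a $B$-map $P \rightarrow U$, and it suffices to lift $\omega$ to $\HH^2(B, P/\Z)$. This is possible since $\HH^3(B, P) = \bigoplus_I \HH^3(I, \Z) = 0$.

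If $p$ is odd, then $x_1 \cup x_2$ vanishes on all cyclic subgroups, so it comes from $\HH^1(B, (P/\Z) \otimes \F_p)$. As $P/\Z$ is torsion-free, we may take the Bockstein of a preimage. This is a lift of $\pm \omega$ killed by $p$.
\end{proof}

\begin{lemma}
\label{lBiquadratic}
Let $K$ be a biquadratic field with group $B$ and with no totally ramified prime. A lift $x \in \HH^2(B, U/\Ox)$ of $\omega \cup (-1)$ is fundamental if and only if $K$ is odd.
\end{lemma}

\begin{proof}
Write $K = \Q(\sqrt{a}, \sqrt{b})$ with $a, b$ squarefree, and let $x_1, x_2$ be the characters of $\sqrt{a}, \sqrt{b}$. The class $\omega \cup (-1)$ is the image of $x_1^2 x_2 + x_1 x_2^2 \in \HH^3(B, \{\pm 1\})$. So it is also the image of
\begin{equation}
\label{eExplicit}
y = \sqrt{a} \cup x_2 + \sqrt{b} \cup x_1,
\end{equation}
where now $\sqrt{a}, \sqrt{b} \in \HH^0(B, K^\times/\Ox)$ and $x_1, x_2 \in \HH^2(B, \Z)$. A prime $w \mid v$ fixed by $B$ has ramification index $2$, so $w(y) = v(a) x_2 + v(b) x_1$. Thus there is a critical prime above $v$ exactly when $D_v = B$ and $v \mid ab$.

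The product of Hilbert symbols $(a, b)_v (a, -1)_v (b, -1)_v$ does not depend on the choice of $a$ and $b$. For a given place $v$ we may assume that $v$ is unramified in $\Q(\sqrt{b})$, meaning $b > 0$ if $v = \infty$. Then $(b, -1)_v = 1$. The symbol $(a, -1)_v$ is $-1$ exactly when $-1$ is not a local norm from $K$, and $(a, b)_v$ is $-1$ exactly when there is a critical prime above $v$. Now apply Hilbert reciprocity and Lemma \ref{lCritical}.
\end{proof}

Lemmas \ref{lSylow}, \ref{lLift} and \ref{lBiquadratic} show that admissible fields are split. For the converse we need one more fact from group cohomology. If $\chi$ is a character of $p$-power order, we write $\Z_p[\chi]$ for the ring generated by its values, with the action given by $\chi$.

\begin{lemma}
\label{lDetect}
Let $B$ be an abelian $p$-group of rank $2$, or an elementary abelian $2$-group. Let $\chi$ be a character of $B$ that is non-trivial on $B[p]$. A class in $\HH^3(B, \Z_p[\chi])$ that vanishes on all subgroups of order $p$ is zero.
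\end{lemma}

\begin{proof}
Put $R = \Z_p[\chi]$ and $B' = \ker \chi$. If $B$ has rank $2$, then $B'$ is cyclic. The only terms of total degree $3$ in the Hochschild--Serre spectral sequence that can be non-zero are $\HH^3(B/B', R)$ and $\HH^1(B/B', R/\#B' R)$. Hence $\#\HH^3(B, R) \leq p^2$. Let $\alpha \in \HH^1(B, R)$ be inflated from a generator of $\HH^1(B/B', R) \cong \Z/p\Z$. If $H$ has order $p$ and $\chi(H) \neq 1$, then $R^H = 0$, so $\alpha|_H \neq 0$. By periodicity, a class $\alpha \cup \psi$ with $\psi \in \HH^2(B, \Z)$ vanishes on $H$ only if $\psi(H) = 0$. These subgroups $H$ generate $B[p]$, so the restriction map has an image of order at least $p^2$. It is therefore injective.

If $B$ is an elementary abelian $2$-group, write $\chi = (-1)^{x_1}$. The cohomology of $R$ is killed by $2$, so every class is the Bockstein of a quadratic form $q \in \HH^2(B, \F_2)$. The hypothesis says that $q$ vanishes at all points with $x_1 = 1$. This forces $q = u^2 + x_1 u$ for a linear form $u$. But then $q$ is the reduction of the Bockstein of $u$ in $\HH^2(B, R)$, so its own Bockstein is zero.
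\end{proof}

We turn to the analytic ingredients. To treat both orderings at once, we fix a subgroup $T \in \{A, A[\ell]\}$, a finite set $S$ of primes containing the divisors of $2 \# A$, and maps $\sigma_v: \Z_v^\times \rightarrow A$ for $v \in S$ whose images generate $A/T$. The associated \emph{family} $\cF$ consists of the continuous homomorphisms $\varphi: \hat{\Z}^\times \rightarrow A$ with $\varphi_v = \sigma_v$ for $v \in S$ and $I_v \subseteq T$ for $v \notin S$. Let $\mathrm{rad}(\varphi)$ be the product of the ramified primes outside $S$, and let $\cF(X)$ be the set of $\varphi \in \cF$ with $\mathrm{rad}(\varphi) \leq X$. Implied constants may depend on $\cF$, and \emph{almost all} means all but $o(\#\cF(X))$.

Let $g$ be a real multiplicative function, supported on squarefree integers, such that $g(v)$ depends only on $v$ modulo a fixed integer for all but finitely many primes $v$. If $g$ has mean $\beta$ on the primes, the Selberg--Delange method \cite[Chapter II.5]{Tenenbaum} gives
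\begin{equation}
\label{eSD}
\sum_{n \leq X} g(n) = (c_g + o(1)) X (\log X)^{\beta - 1},
\end{equation}
where $c_g > 0$ if $g \geq 0$ and $\beta > 0$. The number $\rho(v)$ of non-zero maps $\Z_v^\times \rightarrow T$ has mean $b$, the number of non-trivial cyclic subgroups of $T$. Therefore
\begin{equation}
\label{eCount}
\#\cF(X) \sim c_{\cF} X (\log X)^{b - 1}, \qquad c_{\cF} > 0.
\end{equation}

\begin{lemma}
\label{lAnatomy}
Let $\mathcal{Q}$ be a set of pairs $(v, \psi)$ with $v \notin S$ and $0 \neq \psi: \Z_v^\times \rightarrow T$. Let $\Sigma$ be the sum of $1/v$ over its elements with $v \leq X$, and put $k(\varphi) = \#\{v : (v, \varphi_v) \in \mathcal{Q}\}$. Uniformly in $\mathcal{Q}$, the proportion of $\varphi \in \cF(X)$ with $k(\varphi) \leq \Sigma/2$ is $O(e^{-\Sigma/10})$, and the proportion with $k(\varphi) \geq k$ is $O(2^{-k} e^{\Sigma})$. In particular, for almost all $\varphi$ every cyclic subgroup of $T$ is an inertia group, and $\varphi$ is surjective.
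\end{lemma}

\begin{proof}
A non-negative multiplicative function $g$, supported on squarefree integers and bounded on primes, satisfies $\sum_{n \leq X} g(n) \ll X (\log X)^{-1} \exp(\sum_{v \leq X} g(v)/v)$ by \cite[Theorem 01]{HT}. So the mean of $t^{k(\varphi)}$ over $\cF(X)$ is $O(e^{(t - 1)\Sigma})$ for $0 < t \leq 2$. Take $t = 1/e$ and $t = 2$.
\end{proof}

For a non-trivial ray class character $\xi$ of a fixed number field, with modulus of norm $q$, we have Landau's estimate \cite{Landau}
\begin{equation}
\label{eLandau}
\sum_{N\mathfrak{a} \leq Y} \xi(\mathfrak{a}) \ll q Y^{1 - \delta}.
\end{equation}
Our last ingredient is a bilinear estimate of the type introduced by Heilbronn \cite{Heilbronn}.

\begin{lemma}
\label{lBilinear}
Let $e_1, e_2 > 1$ be powers of $p$, and let $a_1, a_2$ be integers such that $(a_1/e_1, a_2/e_2)$ is neither $(0, 0)$ nor $(1/2, 1/2)$ modulo $\Z^2$. Let $\fv_i$ run over the degree one primes of $\Q(\zeta_{e_i})$ not dividing $p$ and of norm at most $Y_i$. For bounded coefficients we have
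\[
\sum_{\fv_1, \fv_2} \alpha_{\fv_1} \beta_{\fv_2} \left(\frac{N\fv_2}{\fv_1}\right)_{e_1}^{a_1} \left(\frac{N\fv_1}{\fv_2}\right)_{e_2}^{a_2} \ll Y_1 Y_2 \min(Y_1, Y_2)^{-\delta}.
\]
\end{lemma}

\begin{proof}
By symmetry assume $Y_1 \leq Y_2$. For fixed $\fv_1$ of norm $v$, the product of the two symbols is the value at $\fv_2$ of a ray class character $\xi_{\fv_1} = \psi \kappa$ of $\Q(\zeta_{e_2})$ with modulus $p^{O(1)} v$. Here $\psi$ comes from $\Q$ and $\kappa$ is a Kummer character. If $\tau$ generates tame inertia above $v$, then $\psi(\tau)$ and $\kappa(\tau)$ have the same orders as $a_1/e_1$ and $a_2/e_2$ in $\Q/\Z$. Conjugating $\tau$ by complex conjugation fixes $\psi(\tau)$ and inverts $\kappa(\tau)$. So $\xi_{\fv_1}$ can be unramified above $v$ only if $\psi(\tau) = \kappa(\tau) = \pm 1$, which we have excluded. Hence $\xi_{\fv_1} \overline{\xi_{\fv_1'}}$ is non-trivial whenever $N\fv_1 \neq N\fv_1'$.

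Let $k$ be a large fixed integer and put $Y = Y_2^k$. By H\"older's inequality, the $k$-th power of our sum is
\[
\ll Y_1^{k - 1} \sum_{\fv_1} \Big| \sum_{\fv_2} \beta_{\fv_2} \xi_{\fv_1}(\fv_2) \Big|^k \ll Y_1^{k - 1} \sum_{N\mathfrak{a} \leq Y} \Big| \sum_{\fv_1} \epsilon_{\fv_1} \xi_{\fv_1}(\mathfrak{a}) \Big|
\]
for suitable $|\epsilon_{\fv_1}| = 1$. By Cauchy--Schwarz and \eqref{eLandau}, this is
\[
\ll Y_1^{k - 1} Y^{1/2} \big(Y_1 Y + Y_1^{O(1)} Y^{1 - \delta}\big)^{1/2} \ll Y_1^{k - 1/2} Y_2^k. \qedhere
\]
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{tCriterion}}{Proof of the criterion}}
Take $T = A$ and let $S$ be the set of primes dividing $2\#A$. The $A$-extensions then fall into finitely many families, on each of which the conductor is a constant multiple of $\mathrm{rad}(\varphi)$. By Lemma \ref{lSylow}, it remains to prove the following statement.

\begin{proposition}
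\label{pMain}
Let $\cF$ be any family and let $p \mid \# T$. For almost all $\varphi \in \cF(X)$, the field $K^{(p)}$ is split only if it is admissible.
\end{proposition}

In this section we put $G = A_p$ and $G' = T_p$, so that $G'$ is $G$ or $G[p]$. We write $K$ for $K^{(p)}$, and inertia groups and the values of the $\varphi_v$ are projected to $G$. The field $K_0 = K^{G'}$ does not depend on $\varphi$. The letter $H$ always denotes a subgroup of $G$ of order $p$.

There are four steps. We first describe the ramified primes of a typical $\varphi$. We then use the residue symbols between these primes to show that certain groups of local norms are independent. This controls the units, and the final step deduces the proposition from the criteria of Section 2.

\subsection*{Step 1: Ramified primes}
Put $\cL = \log \log X$ and $Z = \exp(\cL^3)$. The prime factors of $\mathrm{rad}(\varphi)$ exceeding $Z$ are called \emph{large}. Its other prime factors and the primes of $S$ are called \emph{small}. Let $M_0 \subseteq \Q^\times/\Q^{\times p}$ be generated by $-1$ and the small primes. Divide $(Z, \infty)$ into consecutive intervals of the form $(Y, (1 + 1/\cL) Y]$.

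\begin{lemma}
\label{lTypical}
There are constants $c, C > 0$ such that almost all $\varphi \in \cF(X)$ have the following properties.
\begin{enumerate}
\item[\textup{(T1)}] There are at most $C\cL$ large primes and at most $\cL^{1/2}$ small primes. No interval contains two large primes.
\item[\textup{(T2)}] The inertia groups of the large primes generate $G'$.
\item[\textup{(T3)}] For each $H$ and each $f \in G$, at least $c\cL$ large primes $v$ satisfy $I_v = H$ and $f_v \in f + G'$.
\item[\textup{(T4)}] For each $H$, each subfield $F \subseteq K_0$ and each $m \in M_0$ that is not a $p$-th power in $F$, at least $c\cL$ large primes $v$ with $I_v = H$ split completely in $F$ and satisfy $m \notin \Q_v^{\times p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence of (T1), as well as (T2) and (T3), follows from Lemma \ref{lAnatomy} and Dirichlet's theorem. For (T3) note that $K_0 \cap \Q(\zeta_p) = \Q$. By \eqref{eCount}, the proportion of $\varphi$ with $d \mid \mathrm{rad}(\varphi)$ is $O(\rho(d)/d)$, where $\rho$ is extended multiplicatively. The sum of $1/v$ over the primes in one interval is $O(\cL^{-4})$. So two large primes share an interval for a proportion $O(\cL^{-3})$ of the $\varphi$.

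For (T4), fix $m$ and let $d$ be the product of the primes outside $S$ that occur in $m$. By (T1) we may assume that $\log d \leq \cL^4$. Let $\xi$ be a non-trivial character of the extension $F(\zeta_p, \sqrt[p]{m})/F(\zeta_p)$. Partial summation in \eqref{eLandau} gives $|L(1 + 1/\log X, \xi)| \leq \cL^{O(1)}$, whence
\[
\sum_{N\fv \leq X} \frac{1 - \mathrm{Re}\, \xi(\fv)}{N\fv} \geq \cL - O(\log \cL).
\]
Consequently $\sum 1/v \gg \cL$, where $v$ runs over the primes in $(Z, X^{1/2}]$ that split completely in $F(\zeta_p)$ and satisfy $m \notin \Q_v^{\times p}$. Remove the ramification at $d$ and apply Lemma \ref{lAnatomy} to $\cF(X/d)$. This shows that (T4) fails for this $m$ for a proportion $O(e^{-\delta \cL} \rho(d)/d)$ of the $\varphi$. The sum of $\rho(d)/d$ over all $m$ is $\ll \prod_{v \leq Z} (1 + O(1/v)) = \cL^{O(1)}$.
\end{proof}

We call such $\varphi$ \emph{typical}.

\subsection*{Step 2: Residue symbols}
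We group extensions into boxes, as in the work of Smith \cite{Smith}, and carry out a first moment computation in the spirit of \cite{HB, FK}.

Let $\varphi$ be typical, and let $v_1, \dots, v_r$ be the large primes that ramify in $K$. Abbreviate $I_j = I_{v_j}$ and $f_j = f_{v_j}$. Fix once and for all a generator of each cyclic subgroup of $G$, let $g_j$ be the generator of $I_j$, and let $e_j$ be its order. On $\Z_{v_j}^\times$ we can write $\varphi_{v_j}(x) = \log_j(x) g_j$ with $\log_j(x) \in \Z/e_j\Z$. Then $\zeta_{e_j}^{\log_j(x)}$ is the power residue symbol at a unique prime $\fv_j$ of $\Q(\zeta_{e_j})$ above $v_j$. With $\lambda_{ij} = \log_i(v_j)$ we have
\[
f_j = f_j^0 + \sum_{i \neq j} \lambda_{ij} g_i, \qquad f_j^0 := \sum_{q \text{ small}} \varphi_q(v_j).
\]

The \emph{box} of $\varphi$ is obtained by letting each pair $(v_j, \varphi_{v_j})$ vary independently over the pairs $(v, \psi)$ such that $v$ lies in the same interval as $v_j$ and $\psi: \Z_v^\times \rightarrow T$ has image $I_j$ in $G$. We call this pair the $j$-th coordinate. Distinct boxes are disjoint, and by (T1) they lie in $\cF(e^C X)$. Their total size is therefore $O(\#\cF(X))$.

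We divide each box into \emph{cells} by fixing, for every $j$, the element $f_j^0$ and the map $\log_j \bmod p$ on $M_0$. Each cell is a product set, and a box has at most $\exp(O(\cL^{3/2}))$ cells. Properties (T1)--(T4) are constant on cells, and we consider only cells on which they hold.

Put $v^* = (-1)^{(v - 1)/2} v$. Let $M \subseteq \Q^\times/\Q^{\times p}$ be generated by $M_0$ and the $v_j^*$. Throughout a cell we identify $M$ with $M_0 \times \F_p^r$. If $p$ is odd, put $M_1 = M_0$. If $p = 2$, let $M_1$ be generated by $M_0$ and the elements
\[
d_\theta = \prod_j (v_j^*)^{\theta(g_j)}, \qquad \theta \in \mathrm{Hom}(G', \F_2).
\]
We identify $Q_j = \Q_{v_j}^\times/\Q_{v_j}^{\times p}$ with $\F_p^2$ by sending $(v_j^*)^a u$, for a unit $u$, to $(a, \log_j u)$. By quadratic reciprocity,
\begin{equation}
\label{eQR}
d_\theta \text{ has image } \big(\theta(g_j),\ \theta(f_j - f_j^0)\big) \text{ in } Q_j.
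\end{equation}
So, on a given cell, the image in $Q_j$ of an element of $M_1$ depends only on $f_j$.

\begin{lemma}
\label{lMoment}
Let $\mathcal{C}$ be a cell in a box $\mathcal{B}$, and let $0 \leq s \leq \# G$. For each $j$ and each $f \in f_j^0 + G'$, let $\Lambda_j(f) \subseteq Q_j^s$ be a set of size at most $p^s$, which may also depend on the $j$-th coordinate. Suppose that there are at least $c\cL$ indices $j$ such that, whatever the $j$-th coordinate, $\#\Lambda_j(f) < p^s$ for some $f$. Then the number of $\varphi \in \mathcal{C}$ for which there are $m_1, \dots, m_s \in M$, linearly independent modulo $M_1$, with $(m_1, \dots, m_s) \in \Lambda_j(f_j)$ for all $j$, is
\[
\ll e^{-\delta \cL} \#\mathcal{C} + Z^{-\delta} \#\mathcal{B}.
\]
\end{lemma}

For $s = 0$, the lemma says that few $\varphi$ avoid a prescribed value of $f_j$ in $f_j^0 + G'$ at each of $c\cL$ indices.

\begin{proof}
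A tuple in $M^s$ is given by an element of $M_0^s$ and exponent vectors $a_1, \dots, a_r \in \F_p^s$. Fix such a tuple, independent modulo $M_1$. For a given $j$-th coordinate, the condition at $j$ is a condition on
\[
\Big( \sum_{i \neq j} \lambda_{ji} a_i,\ \sum_{i \neq j} \lambda_{ij} g_i \Big) \in \F_p^s \times G'.
\]
Its indicator function on this group has mean
\[
\pi_j(a_j) = \frac{1}{p^s \# G'} \sum_{f} \#\{u \in \Lambda_j(f) : u \text{ has valuation vector } a_j\}.
\]
Expand it in characters $(b_j, \xi_j) \in \mathrm{Hom}(\F_p^s \times G', \Q/\Z)$. All Fourier coefficients are at most $\pi_j(a_j)$ in absolute value. Multiplying over $j$, we obtain terms with phase
\[
\sum_{i \neq j} c_{ij} \lambda_{ij}, \qquad c_{ij} = b_i(a_j) + \xi_j(g_i) \in \tfrac{1}{e_i} \Z/\Z.
\]

Suppose that $(c_{ij}, c_{ji}) \notin \{(0, 0), (1/2, 1/2)\}$ for some $i \neq j$. Fix all other coordinates and apply Lemma \ref{lBilinear} to $\fv_i$ and $\fv_j$. Each prime $\fv_j$ corresponds to $O(1)$ values of the $j$-th coordinate. By the prime number theorem in progressions, a coordinate of $\mathcal{B}$ with interval ending at $Y$ takes $\gg Y/(\cL \log X)$ values. So the sum of this term over $\mathcal{C}$ is $O(Z^{-\delta} \#\mathcal{B})$. There are only $e^{O(\cL)}$ tuples and terms, so their total contribution has the same form.

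The remaining systems $(b_j, \xi_j)_j$ form a group, and we claim that it has order $O(1)$. By independence and (T2), the $a_j$ generate $\F_p^s$ and the $g_j$ generate $G'$. If $p = 2$, the definition of $M_1$ shows further that the pairs $(a_j, g_j)$ generate $\F_2^s \times G'$. Choose a set $J$ of $O(1)$ indices that suffices for these generation statements. Take a system in our group that vanishes on $J$. For $i \notin J$ and $j \in J$ we have $c_{ij} = b_i(a_j)$ and $c_{ji} = \xi_i(g_j)$. Both vanish if $p$ is odd, and their sum vanishes if $p = 2$. In either case $(b_i, \xi_i) = 0$, which proves the claim.

Summed over all tuples, these terms contribute
\[
\ll (\# M_0)^s \sum_{\varphi \in \mathcal{C}} \prod_{j} \sum_{a \in \F_p^s} \pi_j(a) \leq e^{O(\cL^{1/2})} \Big(1 - \frac{1}{p^s \# G'}\Big)^{c\cL} \#\mathcal{C}. \qedhere
\]
\end{proof}

Let $\cX$ be a set of complex characters of $G$ that are non-trivial on $G[p]$, containing one character for each possible kernel. Put $\cX_H = \{\chi \in \cX : \chi(H) \neq 1\}$. For $\chi \in \cX$ we define a line $L_{\chi, j} \subseteq Q_j$. If $\chi(I_j) = 1$, it is the line of unit classes. Otherwise it is the kernel of $(\chi \circ \varphi_{v_j})^{n/p}$, where $n$ is the order of $\chi \circ \varphi_{v_j}$ on $\Q_{v_j}^\times$. This line depends only on $f_j$ and the $j$-th coordinate. If $I_j = H$ and $\chi \in \cX_H$, then
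\begin{equation}
\label{eLines}
L_{\chi, j} = \langle v_j \rangle \iff \chi(f_j) = 1, \qquad L_{\chi, j} \text{ is the unit line} \iff \chi(f_j) \notin \chi(H).
\end{equation}
We set $\Sel_\chi = \{m \in M : m \in L_{\chi, j} \text{ for all } j\}$.

\begin{lemma}
\label{lSelmer}
The following hold for almost all $\varphi \in \cF(X)$.
\begin{enumerate}
\item[\textup{(a)}] For every $\chi \in \cX$ we have $\#(\Sel_\chi \cap M_1) \leq \gcd(2, p)$.
\item[\textup{(b)}] Let $\mathcal{Y} \subseteq \cX_H$ be non-empty, and let $m_\chi \in \Sel_\chi \setminus M_1$ for $\chi \in \mathcal{Y}$. Then $j \mapsto \sum_{\chi \in \mathcal{Y}} v_j(m_\chi) \in \F_p$ is not constant on the indices with $I_j = H$.
\item[\textup{(c)}] Every subgroup of $G[p]$ of order $p^2$ is a decomposition group.
\end{enumerate}
\end{lemma}

\begin{proof}
We will apply Lemma \ref{lMoment} at most $\exp(O(\cL^{1/2}))$ times to each cell. The exceptions, summed over all cells and boxes, then number $o(\#\cF(X))$.

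For (c), write the subgroup as $H + \langle f \rangle$. By (T3) and the case $s = 0$, we may assume that $I_j = H$ and $f_j = f$ for some $j$.

For (a), choose $H$ with $\chi(H) \neq 1$. Let $F \subseteq K_0$ be the fixed field of $G' + \ker \chi$, which is cyclic over $\Q$. If $v_j$ splits completely in $F$, then $f_j^0 + G'$ contains an element $f$ with $\chi(f) = 1$. If $I_j = H$ and $f_j = f$, then $L_{\chi, j}$ contains no non-trivial unit class. Apply (T4) and the case $s = 0$ to each element of $M_0$. We may thus assume that all elements of $\Sel_\chi \cap M_0$ are $p$-th powers in $F$. For odd $p$ this proves (a), since $F$ is abelian.

Let $p = 2$ and consider $m \in d_\theta M_0$. Suppose that $\theta(g) \neq 0$ for some $g \in G' \cap \ker \chi$. Take $j$ and $f$ as above. By \eqref{eQR} and \eqref{eLines}, the condition $m \in L_{\chi, j}$ fails for at least one of the values $f_j = f$ and $f_j = f + g$. Using (T3) and the case $s = 0$, we may therefore assume that $\theta$ factors through the cyclic group $\chi(G')$ whenever $m \in \Sel_\chi$. This leaves two choices for $\theta$, which proves (a) if $F = \Q$. If $F \neq \Q$, then $G' = G[2]$ and $\chi(G') = \chi(H)$. By (T3), some $j$ has $I_j = H$ and $\chi(f_j) \notin \chi(H)$. Now \eqref{eLines} gives $\theta(H) = 0$, so $\theta = 0$. As only two rational square classes become trivial in $F$, we again obtain (a).

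For (b), suppose first that the $m_\chi$ are dependent modulo $M_1$. Pass to a minimal dependent subset and replace its elements by suitable powers. We obtain distinct $\chi_0, \dots, \chi_s$ with $s \geq 1$, such that $m_{\chi_1}, \dots, m_{\chi_s}$ are independent modulo $M_1$ and $m_{\chi_0} \cdots m_{\chi_s} = d \in M_1$. For each choice of the characters and of $d$, put
\[
\Lambda_j(f) = \Big\{ (u_1, \dots, u_s) \in \prod_{t = 1}^s L_{\chi_t, j} : d (u_1 \cdots u_s)^{-1} \in L_{\chi_0, j} \Big\},
\]
where the lines and the image of $d$ are evaluated at $f_j = f$. This set has size at most $p^s$, and smaller size if $L_{\chi_0, j} \neq L_{\chi_1, j}$. By \eqref{eLines}, the lines differ if $I_j = H$ and $f$ lies in exactly one of $\ker \chi_0$ and $\ker \chi_1$. So (T3) allows us to apply Lemma \ref{lMoment}.

Finally, suppose that the $m_\chi$ are independent modulo $M_1$, and fix $a \in \F_p$. Let $\Lambda_j(f)$ be $\prod_{\chi \in \mathcal{Y}} L_{\chi, j}$, subject for $I_j = H$ to the extra condition that the valuations sum to $a$. By \eqref{eLines}, this condition is non-trivial at $f = 0$. We conclude by (T3) and Lemma \ref{lMoment}.
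\end{proof}

\subsection*{Step 3: Units}
From now on $\varphi$ is typical and satisfies the conclusions of Lemma \ref{lSelmer}. We have $\sqrt{-1} \notin K$. Otherwise complex conjugation would generate a subgroup $H$, and the large primes with inertia group $H$ would ramify in $\Q(\sqrt{-1})$. So the torsion subgroup $\mu$ of $E = \Ox \otimes \Z_p$ has order $\gcd(2, p)$.

\begin{lemma}
\label{lUnits}
There are $G$-submodules $E_\chi \subseteq E$ for $\chi \in \cX$, each zero or isomorphic to $\Z_p[\chi]$, such that
\begin{equation}
\label{eDecomposition}
E = E^V \oplus \bigoplus_{\chi(V) \neq 1} E_\chi
\end{equation}
for every subgroup $V \subseteq G[p]$. Moreover, $\HH^1(H, \Ox) \rightarrow \HH^1(H, U)$ is injective for every $H$.
\end{lemma}

\begin{proof}
Let $K_\chi$ be the cyclic field of $\chi$ and let $\sigma$ generate its Galois group. Let $N$ be the norm from $K_\chi$ to its subfield of index $p$, and let $W_\chi$ be the group of units of $K_\chi$ killed by $N$. This is a $\Z[\chi]$-module, of rank $1$ if $\chi$ is even and of rank $0$ if $\chi$ is odd.

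By Hilbert's Theorem 90, each $\epsilon \in W_\chi$ has the form $\alpha^{\sigma - 1}$ with $\alpha \in K_\chi^\times$. Then $N\alpha$ is rational, and we define $\kappa(\epsilon) = N\alpha \in \Q^\times/\Q^{\times p}$. The ideal $(\alpha)$ is invariant, so $(N\alpha) = (\alpha)^p$. If $N\alpha = t^p$ with $t \in \Q^\times$, then $\alpha/t \in W_\chi$. Hence the kernel of $\kappa$ is $W_\chi^{\sigma - 1}$.

The image of $\kappa$ lies in $\Sel_\chi$. Indeed, the valuation of $N\alpha$ is divisible by $p$ at primes unramified in $K_\chi$. At a ramified prime of local degree $n$, the element $(N\alpha)^{n/p}$ is the local norm of $\alpha$.

If $p = 2$, then $\kappa(-1)$ is, up to sign, the discriminant of the quadratic subfield of $K_\chi$. It lies in $M_1$, and it is non-trivial because $\sqrt{-1} \notin K$. For every $p$, Lemma \ref{lSelmer}(a) therefore gives $\Sel_\chi \cap M_1 = \kappa(\mu)$. For even $\chi$, choose $\epsilon_\chi = \alpha_\chi^{\sigma - 1} \in W_\chi$ generating $(W_\chi \otimes \Z_p)/\mu$ over the discrete valuation ring $\Z_p[\chi]$. Let $E_\chi$ be the module that it generates. Then $m_\chi = \kappa(\epsilon_\chi)$ lies in $\Sel_\chi \setminus M_1$. For odd $\chi$ put $E_\chi = 0$.

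Fix $H = \langle h \rangle$. Let $E' = \bigoplus_{\chi \in \cX_H} E_\chi$, and let $E^-$ be the kernel of the norm of $H$ on $E$. Consider the $G$-maps
\begin{equation}
\label{eChain}
\mu \oplus E'/(h - 1)E' \rightarrow E^-/(h - 1)E^- \rightarrow E^-/(h - 1)E = \HH^1(H, \Ox) \rightarrow \HH^1(H, U).
\end{equation}
We claim that the composite is injective. As $G$ is a $p$-group, it suffices to check this on $G$-invariants. These are spanned by $\mu$ and the elements $\alpha_\chi^{h - 1} = \epsilon_\chi^{(h - 1)/(\sigma - 1)}$. For a prime $w \mid v_j$ with $I_j = H$, there is a homomorphism $\HH^1(H, U) \rightarrow \F_p$ sending a class with component $\alpha^{h - 1}$ at $w$, where $\alpha \in K_w^\times$, to $w(\alpha)$. It sends $\alpha_\chi^{h - 1}$ to $v_j(m_\chi)$. If $p = 2$ it sends $-1$ to $1$, since $w$ is tamely ramified. The claim now follows from Lemma \ref{lSelmer}(b).

By the Dirichlet--Herbrand unit theorem, $\mu \oplus E'$ and $E^-$ have the same rank over $\Z_p[\zeta_p]$. They also have the same torsion, so the first two groups in \eqref{eChain} have the same order. The first map is therefore bijective, and Nakayama's lemma gives $E^- = \mu \oplus E'$. It follows that the second map is bijective and the third is injective. Thus $(h - 1)E = (h - 1)E'$, which gives $E = E^H \oplus E'$. Applying this to generators of $V$ in turn yields \eqref{eDecomposition}.
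\end{proof}

\subsection*{Step 4: Cohomology}
Suppose that $K$ is split and has no totally ramified prime. We must show that $K$ is an odd biquadratic field. The inertia groups generate $G$, so $G$ is not cyclic. They are all cyclic, except that for $p = 2$ the group $I_2$ may be a non-cyclic quotient of $\Z_2^\times$.

Let $B \subseteq G$ be a non-cyclic subgroup as in Lemma \ref{lDetect} that lies in no inertia group, and put $V = B[p]$. Choose a fundamental $x \in \HH^2(B, U/\Ox)$. Its image $z \in \HH^3(B, \Ox)$ vanishes in $\HH^3(B, U)$. By Lemma \ref{lUnits} and periodicity, $z$ vanishes on every subgroup of order $p$. As a $B$-module, each $E_\chi$ is a sum of copies of $\Z_p[\chi|_B]$. So \eqref{eDecomposition} and Lemma \ref{lDetect} show that
\begin{equation}
\label{eReduction}
z \text{ comes from a class } z_0 \in \HH^3(B, (\Ox)^V) \text{ that vanishes on all subgroups of order } p.
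\end{equation}
We now choose $B$, distinguishing three cases.

\medskip
\emph{Case 1: $p$ is odd.} Take any $B \cong (\Z/p\Z)^2$. Since $E$ is torsion-free, \eqref{eReduction} gives $z = \omega \cup \eta$ with $\eta \in (\Ox)^B$. By Lemma \ref{lLift}, the class $x$ is the sum of a class killed by $p$ and a class coming from $\HH^2(B, U)$. The latter group is a product of local groups whose orders are the ramification indices of $K/K^B$, so it is killed by $p$ as well. Hence $px = 0$, and $x$ is not fundamental. This is a contradiction.

\medskip
\emph{Case 2: $G$ is an elementary abelian $2$-group.} Take $B = G$. Then $z_0 \in \HH^3(G, \{\pm 1\})$ is a cubic form that vanishes at every point of $G$. Such a form is a sum of forms $x_i^2 x_j + x_i x_j^2$. So $z$ is the image of a sum $y$ of classes of the shape \eqref{eExplicit}. By Lemma \ref{lCritical} there is a critical prime $w$, and $w(y) \neq 0$ because $I_w \neq G$.

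If $\# G \geq 8$, then $\# I_w \geq 4$, since $G/I_w$ is cyclic. So $w(\sqrt{d})$ is even for every rational $d$ with $\sqrt{d} \in K^\times$. This gives $w(y) = 0$, a contradiction. Hence $\# G = 4$. As $y \neq 0$, we have $z = \omega \cup (-1)$, and $K$ is odd by Lemma \ref{lBiquadratic}.

\medskip
\emph{Case 3: $G$ is a $2$-group of exponent at least $4$.} If $G \cong \Z/n\Z \times \Z/2\Z$, take $B = G$. Otherwise $G$ has several subgroups isomorphic to $\Z/4\Z \times \Z/2\Z$, while $I_2$ has at most one. In that case take for $B$ one that is not contained in $I_2$. Write $B = \langle \sigma \rangle \times \langle \tau \rangle$, where $\sigma$ has order $n \geq 4$ and $\tau$ has order $2$. Put $h = \sigma^{n/2}$ and $\nu = 1 + \sigma + \dots + \sigma^{n/2 - 1}$, so that $V = \langle h, \tau \rangle$.

We write modules additively and use the tensor product of the periodic resolutions of the two cyclic factors. A cochain of degree $k$ has components in bidegrees $(k, 0), \dots, (0, k)$. In bidegree $(i, j)$, the first differential is $\sigma - 1$ for even $i$ and $\nu(1 + h)$ for odd $i$. The second is $(-1)^i (\tau - (-1)^j)$. We use the analogous complex for $V$. Restriction to $V$ multiplies the components with odd $i$ by $\nu$, and corestriction multiplies those with even $i$ by $\nu$.

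Represent $z_0$ by a cocycle $(z_1, z_2, z_3, z_4)$ with entries in $(\Ox)^V$. The cocycle conditions show that
\[
s_1 = \nu z_1, \qquad s_2 = z_2 + \nu z_3, \qquad s_3 = z_4
\]
are killed by $2$, so they lie in $\mu \cong \F_2$. The restriction of $z_0$ to $V$ is
\[
(s_1, s_2, 0, s_3) + (0, -\nu z_3, \nu z_3, 0).
\]
The second summand comes from $\HH^3(V, \Z)$, so it vanishes on cyclic subgroups. The first is the cubic form $s_1 x_1^3 + s_2 x_1^2 x_2 + s_3 x_2^3$. Its restrictions to the subgroups of order $2$ are $s_1$, $s_3$ and $s_1 + s_2 + s_3$. By \eqref{eReduction}, all $s_i$ vanish. Therefore
\[
z_0 = (z_1, 0, 0, 0) + \mathrm{cor}(z'), \qquad z' = (0, -z_3, z_3, 0).
\]

Since $\nu z_1 = 0$, Hilbert's Theorem 90 gives $z_1 = (\sigma - 1) a$ with $a \in (K^V)^\times$. By Lemma \ref{lSelmer}(c), the group $V$ is a decomposition group, so $\HH^3(V, K^\times) = 0$ by \cite[Section 11.4]{Tate}. Hence $z'$ lifts to some $y' \in \HH^2(V, K^\times/\Ox)$, and $z$ is the image of $y = (a, 0, 0) + \mathrm{cor}(y')$.

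Let $w$ be a critical prime for $y$. On characters, corestriction is composition with the transfer $g \mapsto g^{n/2}$. So
\[
w(y)(\sigma) = \frac{w(a)}{n} + w(y')(h), \qquad w(y)(\tau) = 0.
\]
The non-cyclic group $B$ fixes $w$, so $I_w \cap V$ is non-trivial and $w(a)$ is even. It follows that $w(y)(h) = 0$. As $w$ is critical, we obtain $V \subseteq I_w$, and in particular $w \mid 2$.

Suppose that $n = 4$. From $V \subseteq I_w$ we get $4 \mid w(a)$. The class $z'$ vanishes on $\langle h \rangle$, so the restriction of $y'$ to $\langle h \rangle$ comes from $\HH^2(\langle h \rangle, K^\times)$. It is thus represented by an element of the fixed field of $h$. Such an element has even valuation at $w$, so $w(y')(h) = 0$. Hence $w(y) = 0$ and $B \subseteq I_2$, contrary to the choice of $B$.

Suppose that $n \geq 8$. Then $B = G = D_2$, and $I_2$ is a proper subgroup containing $\tau$. So $f_2$ generates the cyclic group $G/\langle \tau \rangle$ of order $n$. We rule this out by the argument of Wang \cite{Wang}. If an odd prime $q$ is totally ramified in the fixed field of $\tau$, then $q \equiv 1 \bmod 8$, so $2$ is a square modulo $q$. Hence, for every odd $q$, the image of $\varphi_q(2)$ in $G/\langle \tau \rangle$ lies in the subgroup of index $2$. The same is then true of $f_2$. This contradiction completes the proofs of Proposition \ref{pMain} and Theorem \ref{tCriterion}. \qed

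\section{\texorpdfstring{Proof of Theorem \ref{tConductor}}{Density by conductor}}
It remains to count admissible fields. We start with the parity condition.

\begin{lemma}
\label{lHalf}
Suppose that $A_2 \cong (\Z/2\Z)^2$. In every family, the field $K^{(2)}$ is odd with density $1/2$.
\end{lemma}

\begin{proof}
Note that $A_2 \subseteq T$. Define $\epsilon: A_2 \rightarrow \{\pm 1\}$ by $\epsilon(g) = 1$ if and only if $g = 0$. At a finite place $v$, the element $-1$ is a local norm exactly when $\varphi_v(-1) = 0$. At infinity the condition is $\sum_v \varphi_v(-1) = 0$. So we must show that
\[
\epsilon\Big(\sum_v \varphi_v(-1)\Big) \prod_v \epsilon(\varphi_v(-1))
\]
has mean $o(1)$ on $\cF(X)$. Expand the first factor in characters $\chi$ of $A_2$. Each term gives a sum of the form \eqref{eSD} with
\[
g(v) = \sum_{0 \neq \psi: \Z_v^\times \rightarrow T} (\epsilon \chi)(\psi(-1))
\]
for $v \notin S$. We always have $g(v) \leq \rho(v)$. The inequality is strict if $v \equiv 3 \bmod 4$, since $\psi(-1)$ can then be a non-zero element of $\ker \chi$. So the mean of $g$ is less than $b$, and the sum is $o(\#\cF(X))$.
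\end{proof}

If $A_p$ is cyclic, then $K^{(p)}$ always has a totally ramified prime. If $A_p$ is not cyclic, this happens exactly when $p = 2$ and $\varphi_2: \Z_2^\times \rightarrow A_2$ is surjective. By Theorem \ref{tCriterion}, this settles all groups except those with cyclic odd part and $A_2 \cong \Z/2\Z \times \Z/2^a\Z$ for some $a \geq 1$.

For these groups, \eqref{eCount} shows that each map $\varphi_2$ occurs with probability inversely proportional to its conductor. The map is determined by $\varphi_2(-1)$, for which there are four choices, and by $\varphi_2(5)$. If $\varphi_2(5)$ has order $2^j > 1$, the conductor is $2^{j + 2}$. The group $A_2$ has $3$ elements of order $2$, and $2^j$ elements of order $2^j$ for $2 \leq j \leq a$. The total mass is therefore
\[
1 + \frac{3}{4} + \frac{3}{2} + (a - 1) = a + \frac{9}{4}.
\]
If $a \geq 2$, there are $2^{a + 1}$ surjections, each of conductor $2^{a + 2}$. This gives the density $2/(4a + 9)$. If $a = 1$, there are six surjections, each of conductor $8$, and together they have probability $3/13$. By Lemma \ref{lHalf}, the density of admissible fields is then $3/13 + 5/13 = 8/13$. \qed

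\section{\texorpdfstring{Proof of Theorem \ref{tDiscriminant}}{Density by discriminant}}
We use the technique of Koymans--Rome \cite{KR}, which is to fix the $A/A[\ell]$-extension and to apply dominated convergence. Take $T = A[\ell]$. Given an $A$-extension $\varphi$, let $S$ consist of the divisors of $2\#A$ and the primes with $I_v \not\subseteq T$. Fixing $S$ and $(\varphi_v)_{v \in S}$ distributes the $A$-extensions among countably many disjoint families $\cF_i$.

Put $\alpha = \#A (1 - 1/\ell)$. On the surjective members of $\cF_i$ we have $\Delta(K) = \Delta_i \, \mathrm{rad}(\varphi)^\alpha$ for a constant $\Delta_i$. A prime $v \nmid 2\#A$ with $I_v \not\subseteq T$ has $\# I_v > \ell$, so its exponent in $\Delta_i$ is at least $(1 + \delta)\alpha$. Consequently
\[
\sum_i \Delta_i^{-1/\alpha} \ll \prod_v \big(1 + \#A \cdot v^{-1 - \delta}\big) < \infty.
\]
Let $N_i(X)$ be the number of $A$-extensions in $\cF_i$ with $\Delta(K) \leq X$, divided by $X^{1/\alpha} (\log X)^{b - 1}$. By \eqref{eCount} and Lemma \ref{lAnatomy}, it tends to a positive limit. Enlarging $S$ can only decrease $\#\cF(X)$, so $N_i(X) \ll_A \Delta_i^{-1/\alpha}$ uniformly in $i$. By dominated convergence, the families have densities $\mu_i > 0$ with $\sum_i \mu_i = 1$.

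Within $\cF_i$, the fields $K^{(p)}$ with $p \neq \ell$ are constant. Whether $K^{(\ell)}$ has a totally ramified prime is also constant. By Lemmas \ref{lSylow} and \ref{lHalf}, Proposition \ref{pMain} and the first part of Theorem \ref{tCriterion}, the split fields have a relative density $t_i \in \{0, 1/2, 1\}$ in $\cF_i$. Hence their density exists and equals $\sum_i \mu_i t_i$.

If $A$ is cyclic, all $t_i$ equal $1$. If $A_\ell$ is neither cyclic nor of the form $\Z/2\Z \times \Z/2^a\Z$, all $t_i$ vanish. If $A_\ell$ is any non-cyclic group, then $t_i \leq 1/2$ for the families unramified at $2$. If $A_p$ is non-cyclic for some $p > \ell$, then Theorem \ref{tConductor} provides a non-split $A_p$-extension. Any $A$-extension containing it lies in a family with $t_i = 0$. So the density is less than $1$ for every non-cyclic $A$.

Finally, let $A = (\Z/2\Z)^2$. The families correspond to the sixteen maps $\varphi_2$, and $\mu_i$ is proportional to $\Delta_i^{-1/2}$. The quantity $\Delta_i^{1/2}$ takes the values $1, 4, 8, 16$ with multiplicities $1, 3, 6, 6$, and the last six maps are the surjective ones. So $2$ is totally ramified with probability $(3/8)/(23/8) = 3/23$. The density of split fields is $3/23 + 10/23 = 13/23$. \qed

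\end{document}
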